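# Dijkstra with postponed keys: a short proof of the topology-sensitive bound for directed shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai proved that directed single-source distances can be computed in time $O(m+n+K\Phi(K)\exp(O(\log^*K)))$. Here $K$ is the optimal number of comparisons and additions for the given topology, and $\Phi$ is a product of iterated logarithms. We give a short proof of this theorem without the exponential factor. The algorithm is Dijkstra's, with a lazily sorted queue in which some keys may be raised. A single lemma turns a fast search for few vertices into a fast search for exponentially many. The same lemma also gives a short proof of the sparse bound of Grishin and Zabokritskiy.

## 1. Introduction

Let $G$ be a directed multigraph with $n$ vertices, $m$ arcs, a source $s$ and nonnegative real weights $w$. The task is to report the distance from $s$ to every vertex, in any order.

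We use the comparison–addition RAM of [1]. Reals can only be copied, added and compared, and $\infty$ is a tag. Integers have $O(\log(m+n+2))$ bits and support the usual operations, including shifts and bit length. Every operation costs one unit.

Let $K=K(G,s)$ be the least worst-case number of comparisons plus additions made by a deterministic program that is specialized to $(G,s)$ and correct for all nonnegative weights. Such a program may use real constants. Its copying and discrete computation are free, and its control flow depends on the weights only through its comparisons.

With logarithms in base 2, put

$$L_1(x)=\log(2+x),\qquad L_{i+1}(x)=\log(4+L_i(x)),\qquad \Phi(x)=\prod_{i\ge1}L_i(x)^{2^{-i}}.$$

### Previous results

For $m=O(n)$, Dijkstra's algorithm takes time $O(n\log n)$. Duan, Mao, Mao, Shu and Yin [4] improved this to $O(n\log^{2/3}n)$, and Duan, Mao, Shu and Yin [5] to $O(n\sqrt{\log n\log\log n})$. The best directed bound we know is $O(n\sqrt{\log n}\,(\log\log n)^{1/4})$, due to Grishin and Zabokritskiy [3].

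Cai [2] reduced any instance to a core of size $O(K)$. The main theorem of [1] states that one deterministic program solves every instance in time

$$O\big(m+n+K\Phi(K)\exp(O(\log^*(K+2)))\big).$$

### Results of this paper

**Theorem 1.** *One deterministic program, given any $G$, $s$ and $w\ge0$, computes all distances from $s$ in time $O(m+n+K\Phi(K))$.*

This implies Cai's theorem at full strength. Section 5 is not needed for Theorem 1. It changes the base case to obtain the following.

**Theorem 2.** *The time can be reduced to $O(m+n+K\,L_1(K)^{1/2}L_2(K)^{1/4})$.*

Both bounds also follow by combining [3] with [2]. **What is new is the algorithm and the proof**, which use no result of [1–5]. There are three simplifications.

1. Both [1] and [3] build on the bounded multi-source recursion of [5], with its partial executions, frontier invariants, pivot groups and tie-breaking rules. We replace it by one loop whose correctness proof is almost Dijkstra's. Ties and zero weights need no special treatment.
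2. Both papers run that recursion inside itself under label ceilings. They bound an interrupted inner run by comparing it with a completed run on a smaller graph. Our inner search is a black box without side effects, and our time analysis applies directly to interrupted runs.
3. In [1], the lower bound on $K$ uses algebraically independent weights and dimension counting. We only count the weights that a program must read.

**Credit and tools.** Local searches that end by size, collision or exhaustion come from [5]. Charging binary searches to separated tree edges comes from [5, 6]. Median-split buckets appear in [4, 5], and lazy refinement of the first bucket is the idea behind quickheaps [9]. Using the solver as its own local search is the idea of [1, 3] and of earlier work cited there. The core in Section 4 is Cai's.

We use balanced search trees, linear-time selection [8], and one structural theorem of Georgiadis and Tarjan [7], stated in Section 4.

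## 2. Explorers and the main lemma

In Sections 2 and 3, $H$ is a directed multigraph with nonnegative weights and out-degree at most 2. Some vertices may be marked *blocked*.

Take an unblocked root $r$, a real offset $\alpha\ge0$ and a bound $B\in[\alpha,\infty]$. Let $\delta(v)$ be $\alpha$ plus the length of a shortest path from $r$ to $v$ that avoids blocked vertices. The *ball* consists of the vertices $v$ for which such a path exists and $\delta(v)\le B$.

**Definition.** An *explorer* receives $(r,\alpha,B)$, outputs $(v,\delta(v))$ once for each vertex $v$ of the ball, and then *halts*. The first vertex is $r$, and each later vertex is the head of an arc from an earlier one. The order is otherwise arbitrary. The caller may *stop* the explorer right after any output.

The explorer has *rate $F$ up to $N$* if, whenever the caller allows at most $N$ outputs, it behaves as described and a run with $a$ outputs takes time at most $Fa$.

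An explorer's arrays and parameters are initialized once, before all its runs. Each run records its writes and undoes them when it halts or is stopped. This time is included in the rate.

**Lemma 3 (main lemma).** *There is an absolute integer constant $C$ such that, for all positive integers $\lambda$ and $F$, an explorer $\mathcal A$ of rate $F$ up to $\lceil\sqrt\lambda\,\rceil$ yields an explorer of rate $C\lceil\sqrt{\lambda F}\,\rceil$ up to $2^\lambda$. The new explorer is a fixed program with parameters $\lambda,F$. It has $O(1)$ vertex-indexed arrays and calls $\mathcal A$ as a subroutine.*

We prove the lemma in Section 3. To iterate it, we need three facts about $\Phi$. The product converges because $1\le L_i(x)\le\max\{L_1(x),3\}$, and it is increasing in $x$. Moreover,

$$\Phi(x)\ge\sqrt{L_1(x)},\qquad \Phi(x)^2=L_1(x)\,\Phi(L_1(x)+2),\qquad \Phi(cx)\le c\,\Phi(x)\quad(c\ge1).\tag{1}$$

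The first fact is immediate, and the second follows from $L_i(L_1(x)+2)=L_{i+1}(x)$. For the third, each $L_i$ is concave and positive, so $L_i(cx)\le cL_i(x)$, and the exponents sum to 1.

**Corollary 4.** *If $H$ has $N$ vertices, all distances from a source can be computed in time $O(N\Phi(N))$.*

*Proof.* We define an explorer $\mathcal A_j$ of rate $F_j$ up to $j$. For $j\le2$, use Dijkstra's algorithm and put $F_j=C$, taking $C$ large enough. For $j\ge3$, let $\lambda=\lceil\log j\rceil<j$ and apply Lemma 3 to $\mathcal A_\lambda$. This gives $F_j=C\lceil\sqrt{\lambda F_\lambda}\,\rceil$.

We claim that $F_j\le8C^2\Phi(j)$. This is clear for $j\le2$. For $j\ge3$ we have $\lambda\le L_1(j)+1\le 2L_1(j)$, so (1) gives $\lambda\Phi(\lambda)\le2\Phi(j)^2$. By induction,

$$F_j\le2C\sqrt{8C^2\lambda\Phi(\lambda)}\le8C^2\Phi(j).$$

Run $\mathcal A_N$ from the source with $\alpha=0$, $B=\infty$ and nothing blocked. Its $O(\log^*N)$ layers share the same code. Their parameters are computed in polylogarithmic time, and their arrays are initialized in time $O(N\log^*N)=O(N\Phi(N))$. ∎

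## 3. Proof of the main lemma

Dijkstra's algorithm with a binary heap has rate $O(\lambda)$ up to $2^\lambda$, which suffices if $F\ge\lambda$. So assume $F<\lambda$ and put

$$k=\lceil\sqrt{\lambda/F}\,\rceil,\qquad t=kF,\qquad q=2^t,\qquad M_\ell=tq^\ell .$$

Then $2\le k\le t\le2\sqrt{\lambda F}$ and $kt\ge\lambda$, and $\mathcal A$ has rate $F$ up to $k$. We construct an explorer of rate $O(t)$.

**The idea.** We run Dijkstra's algorithm with a queue of arcs that is sorted lazily, through at most $k$ levels. At each level a bucket is distributed among about $q$ smaller buckets. Binary search would cost $O(t)$ per arc per level, whereas we can afford only $O(F)$.

So we first explore from the head of each arc, up to the end of its bucket. If the ball is small, we update all its labels and postpone the arc to the end of the bucket, where it needs no sorting. The other arcs lead into connected sets of at least $k$ vertices. We distribute them in depth-first order, guessing that each goes where the previous one went. A wrong guess is charged to an edge whose ends become separated, and each edge is separated only once.

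### 3.1 The queue

The queue holds arcs with keys. It is a list of *buckets* $X_1,X_2,\dots$. Each $X_i$ is an unsorted linked list with a *bound* $b_i$ and a nonnegative integer *level*. We maintain three invariants.

- **(Q1)** Bounds and levels are nondecreasing along the list, and the last bound is $B$. The keys in $X_i$ lie in its *range* $[b_{i-1},b_i]$, where $b_0=0$.
- **(Q2)** A bucket of level $\ell$ has fewer than $2M_\ell$ arcs. Unless it is the first bucket, it has at least $M_\ell$.
- **(Q3)** Each level has fewer than $q^2$ buckets.

Initially there is one empty bucket, with level 0 and bound $B$. Arcs are only ever removed from the first bucket. To *insert* an arc is to place it in the first bucket whose bound is at least its key. Whenever an arc is placed in a bucket, the following two rules restore the invariants.

**Split.** A level-$\ell$ bucket with $2M_\ell$ arcs is divided by median selection into two level-$\ell$ buckets of $M_\ell$ arcs each, with ties broken arbitrarily. The lower half takes its largest key as its bound. The upper half keeps the old bound.

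**Merge.** When a level $\ell$ has $q^2$ buckets, its last $q$ buckets are concatenated into one bucket of level $\ell+1$, which keeps the last of their bounds. Its size lies in $[M_{\ell+1},2M_{\ell+1})$. This may trigger a merge at level $\ell+1$.

### 3.2 The algorithm

We keep labels $d(v)$, initially $d(r)=\alpha$ and $\infty$ elsewhere, and a clock $\tau$, initially $\alpha$. A vertex is *free* if it was unblocked at the start and has not been settled. Settled vertices are marked blocked until the run ends, so $\mathcal A$ sees only free vertices. The function $\delta$ always refers to the marks at the start of our run.

**Settle$(u)$.** Mark $u$ settled and output $(u,d(u))$. Then take each arc $e=(u,v)$ in turn. If $v$ is free, do the following.

- Let $x=d(u)+w(e)$ and set $d(v)\leftarrow\min\{d(v),x\}$.
- If $x\le\tau$, call Settle$(v)$. If $\tau<x\le B$, insert $e$ with key $x$.

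**Main loop.** Call Settle$(r)$. Then, while a bucket remains, apply one of the following steps to the first bucket $X$.

- **(a)** If $X$ is empty, delete it.
- **(b)** If $X$ is nonempty and has level 0, remove an arc of minimum key and set $\tau$ to that key. Settle the head of the arc if it is free.
- **(c)** If $X$ is nonempty and has level $\ell\ge1$, call Open$(X)$. This is an *opening of level $\ell$*.

**Open$(X)$.** Let $b$ be the bound of $X$ and $S$ its set of arcs.

1. Empty $X$ and lower its level to $\ell-1$. Discard the arcs of $S$ whose heads are settled. Set $W=\emptyset$.
2. For each remaining arc with key less than $b$, let $y$ be its head and run $\mathcal A$ on $(y,d(y),b)$.
   - As soon as $\mathcal A$ outputs a vertex of $W$, or its $k$th vertex, stop it and add all its output vertices to $W$. Change no label.
   - If instead $\mathcal A$ halts, set $d(v)\leftarrow\min\{d(v),z\}$ for each output $(v,z)$. Then *postpone* the arc by raising its key to $b$.
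3. Every remaining arc whose key is still less than $b$ now has its head in $W$. Form an undirected graph $J$ from $H[W]$ by ignoring directions and attaching each such arc to its head as a new pendant node. List first the remaining arcs of key $b$, and then the pendant nodes in the order of a depth-first search of $J$.
4. Put the listed arcs back in that order. Place the first in $X$. Place each later arc in the bucket now holding its predecessor if its key lies in that bucket's range. Otherwise insert it.

An arc *enters* the queue when Settle inserts it. It *leaves* when it is removed in (b) or discarded in step 1. Being put back in step 4 counts as neither. An arc leaves only if its head is already settled or is settled immediately.

The loop terminates. Each arc enters at most once, only the first bucket can be empty, and if the first bucket is nonempty and has level $\ell$, then some arc leaves within $\ell+1$ iterations.

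### 3.3 Correctness

Labels only decrease, and $d\ge\delta$ always holds.

**Claim.** *At the start of an iteration, suppose all outputs so far are correct, and let $v$ be a free vertex of the ball. Then the queue contains an arc. If all keys exceed $\delta(v)$, then $d(v)=\delta(v)$.*

*Proof.* Let $u$ be the last settled vertex on a shortest path to $v$, and let $e=(u,y)$ be the next arc of the path. Settle$(u)$ made $d(y)=\delta(y)\le\delta(v)\le B$. Since $y$ is still free, $e$ entered with key $\delta(y)$ and has not left.

If its key $b$ now exceeds $\delta(v)$, then $e$ has been postponed. At its last postponement, $\mathcal A$ output the entire ball for $(y,\delta(y),b)$. The path from $y$ to $v$ was free at that time, because it is free now. So $v$ received the label $\delta(v)$. ∎

We now show by induction that all outputs are correct. A vertex $v$ is settled only when its label is finite and $d(v)\le\tau\le B$, so it lies in the ball. If $\delta(v)\ge\tau$, this forces $d(v)=\delta(v)$. If $\delta(v)<\tau$, then $\tau>\alpha$, so $\tau$ was set in the current iteration. By (Q1) it was the minimum key in the queue, and the Claim gives $d(v)=\delta(v)$.

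When the loop ends, the queue is empty, so by the Claim the whole ball has been output. Finally, every settled vertex other than $r$ is the head of an arc from an earlier one. Hence the algorithm is an explorer.

### 3.4 Running time

Fix a run, halted or stopped, with $a\le2^\lambda$ outputs. At most $2a$ arcs enter the queue. A level $\ell\ge1$ first appears through a merge, so

$$M_\ell\le2a,\quad\text{and hence}\quad \ell\le\lambda/t\le k.\tag{2}$$

There are therefore at most $(k+1)q^2=2^{O(t)}$ buckets. We index the list by a balanced search tree, so finding, adding or removing a bucket takes time $O(t)$. All capacities have $O(\lambda)$ bits.

**Queue upkeep.** Define the *excess* of a level-$\ell$ bucket $X$ as $\max\{0,|X|-M_\ell\}$. Placing an arc raises the total excess by at most 1. Nothing else raises it, and in particular a merge preserves it. A split lowers it by $M_\ell$ and costs $O(M_\ell+t)=O(M_\ell)$.

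Merges and deletions cost $O(t)$ per bucket lost. The number of buckets lost is at most one more than the number of splits. So upkeep costs $O(1)$ amortized per placement, plus $O(t)$ once.

Step (b) scans fewer than $2t$ arcs. Thus all the work outside Open costs $O(at)$.

**One opening.** A stopped call to $\mathcal A$ with $j$ outputs costs $O(Fj)$ and adds at least $j-1$ new vertices to $W$. A halted call costs $O(Fk)=O(t)$ and postpones an arc.

Each set added to $W$ is connected when directions are ignored, and it either has $k$ vertices or meets the earlier $W$. So $J$ has at most $|W|/k$ components.

In step 4, the arcs of key $b$ need no search, since they come first and have equal keys. The first arcs of the components cost $O(t|W|/k)=O(F|W|)$ in total. Call any other arc that needs a search a *miss*. An opening with $\rho$ postponements and $\mu$ misses therefore costs

$$O\big(F(|S|+|W|)+t(\rho+\mu)\big).\tag{3}$$

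Since $|W|\le k|S|$, this is always $O(t|S|)$.

**Phases.** The *phase* of an opening of level $\ell$ begins with that opening. It lasts until no bucket of level less than $\ell$ is left, or until the run is stopped.

During the phase, call the buckets of level less than $\ell$ *its buckets*. They form a prefix of the list. They hold only arcs of $S$ and arcs that entered during the phase. No other opening of level at least $\ell$ occurs during the phase, so phases of the same level are disjoint in time.

Call an opening and its phase *bad* if the phase is cut short by the stop or contains a merge of level-$(\ell-1)$ buckets. Otherwise call them *good*.

**Bad openings.** At most one phase per level is cut short, and it has $|S|<2M_\ell$. By (2) and the geometric growth of $M_\ell$, these sizes sum to $O(a)$.

Suppose instead that level-$(\ell-1)$ buckets merge during the phase. At that moment this level holds at least $(q^2-1)M_{\ell-1}$ arcs, while $|S|<2qM_{\ell-1}$. Since $q\ge4$, at least $q^2M_{\ell-1}/4\ge q|S|/8$ arcs entered during the phase. These openings thus have $\sum|S|\le16a/q$ on each of at most $k\le q$ levels.

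Altogether the bad openings have $\sum|S|=O(a)$, so they cost $O(at)$.

**Good openings.** Throughout a good phase, the last of its buckets has bound $b$, and an arc can get out of its buckets only by leaving the queue. The phase ends when the last of them is deleted. Hence:

> **(G)** Every arc of $S$, and every arc that enters during the phase with key at most $b$, leaves during the phase. Its head is settled by the end of the phase.

We bound the terms of (3), summed over all good openings.

**(i) $\sum(|S|+|W|)\le3ak$.** We first show that every $v\in W$ is settled during the phase. At the opening there is a path $P$ of free vertices from the head $y$ of an arc of $S$ to $v$, with $\delta(y)+w(P)\le b$. By (G), $y$ is settled during the phase. When a vertex of $P$ is settled, the next arc of $P$ has value $x\le b$. Its head is then already settled, or is settled at once, or is settled during the phase by (G). Induction along $P$ reaches $v$.

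Phases of one level are disjoint, so their sets $W$ are disjoint. By (G), so are their sets $S$. Each of the at most $k$ positive levels therefore contributes at most $a+2a$.

**(ii) $\sum\rho\le2a$.** An arc postponed by a good opening has key $b$. Until it leaves, it stays in buckets of bound at most $b$. So step 2 never applies to it again.

**(iii) $\sum\mu\le8a$.** The *date* of a vertex is the moment it is settled. The date of a queued arc is the moment it leaves. By (G) and the proof of (i), all nodes of $J$ have dates within the phase.

Say that a deletion in step (a) has *height* $j$ if the new first bucket has level $j$. Before the deletion that ends the phase, all deletions in the phase have height at most $\ell-1$.

A miss and its predecessor lie in the same component of $J$, but in different buckets of level $\ell-1$. Since the phase is good, the bucket holding the rear one of the two arcs stays behind the other arc, and at level $\ell-1$, until a deletion makes it first. That deletion has height $\ell-1$ and falls between the dates of the two arcs.

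Consider the part of the depth-first walk that leads from the predecessor to the miss. The same deletion falls between the dates of the two ends of some edge on this part. Charge the miss to that edge. The whole walk traverses each edge at most twice, so one opening charges an edge at most twice.

No edge is charged by two openings. Indeed, if an opening of level $\ell$ charges it, then $\ell-1$ is the greatest height of a deletion between the dates of its ends. This determines $\ell$, and only one phase of level $\ell$ contains those dates.

Finally, a charged edge either is an arc of $H$ with a settled tail or joins a queued arc to its head. There are at most $4a$ such edges, which proves (iii).

By (3) and (i)–(iii), the good openings cost $O(Fak+ta)=O(at)$. Undoing the run's writes costs no more than making them. So the rate is $O(t)=O(\sqrt{\lambda F})$, and Lemma 3 is proved. ∎

## 4. From the graph size to $K$

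A vertex $v$ *dominates* a reachable vertex $u$ if every path from $s$ to $u$ contains $v$. We apply the following theorem to the part of $G$ reachable from $s$.

**Theorem (Georgiadis and Tarjan [7]).** *If every vertex of a directed graph is reachable from $s$, then there are two spanning out-trees rooted at $s$ such that, for each vertex $u$, the two tree paths to $u$ share only the dominators of $u$. The trees can be computed in linear time.*

Thus $v$ dominates $u$ exactly when it is an ancestor of $u$ in both trees, where a vertex counts as its own ancestor. This can be tested in constant time using preorder intervals.

Call an arc $(u,v)$ *essential* if $u$ is reachable, $u\ne s$, and $v$ does not dominate $u$. Let $p$ be the number of essential arcs.

**Lemma 5.** $p\le8K$.

*Proof.* Let $(u,v)$ be essential. In at least one of the two trees, $v$ is not an ancestor of $u$. Then $u$ precedes $v$ in the left-to-right or the right-to-left preorder of that tree. So one of the four preorders, written as a numbering $\pi$ with $\pi(s)=0$, has at least $p/4$ essential arcs with $\pi(u)<\pi(v)$. Call these arcs *forward*.

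Give every arc $(u,v)$ with a reachable tail the weight $|\pi(v)-\pi(u)|$, and give all other arcs weight 0. Every path from $s$ to $v$ has length at least $\pi(v)$, and the tree path attains this. So the distance of $v$ is $\pi(v)$.

Run an optimal specialized program on these weights. At most $2K$ input weights are used, directly or through copies, as operands of an addition or comparison. Suppose the weight of a forward arc $e=(u,v)$ is not among them.

The output for $v$ is not a copy of $w(e)$, because $w(e)=\pi(v)-\pi(u)<\pi(v)$. So lowering $w(e)$ by $1/2$ changes neither the control flow nor the output for $v$. But it lowers the distance of $v$, contradicting correctness. Hence $p/4\le2K$. ∎

**Proof of Theorem 1.** Do the following in time $O(m+n)$.

1. Report $\infty$ for the unreachable vertices and delete them.
2. Delete every arc whose head dominates its tail. Such arcs lie on no simple path from $s$. Every remaining arc is essential or leaves $s$.
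3. Among parallel arcs leaving $s$, keep a lightest one.
4. A vertex $v\ne s$ that meets no essential arc is now incident only to an arc $(s,v)$. Report that arc's weight and delete $v$.

If $p=0$, only $s$ remains, with distance 0, and we are done. Otherwise $K\ge1$ by Lemma 5, and at most $2p+1$ vertices and $3p$ arcs remain.

Replace each vertex of out-degree $j>2$ by a zero-weight path on $j$ vertices. Its incoming arcs enter the first of these, which represents it, and one of its outgoing arcs leaves each. This preserves distances. The resulting graph $H$ has out-degree at most 2 and $N\le5p+1\le41K$ vertices.

By Corollary 4 and (1), its distances are computed in time $O(N\Phi(N))=O(K\Phi(K))$. The program never needs to know $K$. ∎

## 5. A faster base case

The following use of presorted short walks and bit masks is due to Grishin and Zabokritskiy [3].

**Proof of Theorem 2.** Construct $H$ as above. We may assume $N\ge4$. Put

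$$\lambda_1=\lceil\log N\rceil,\qquad\lambda_2=\lceil\log\lambda_1\rceil,\qquad h=\lceil\sqrt{\lambda_2}\,\rceil.$$

Each vertex starts fewer than $2^{h+1}$ walks with at most $h$ arcs. For each vertex, sort these walks by length. Store with each walk its rank, length, endpoint and one-arc extensions. This takes time $O(Nh2^h)=O(N\sqrt{\log N})$.

Given $(r,\alpha,B)$, run Dijkstra's algorithm with a queue of walks from $r$, starting with the empty walk. Repeatedly remove a shortest walk. Skip it if its endpoint is blocked or already output, or if $\alpha$ plus its length exceeds $B$. Otherwise output its endpoint with that value and enqueue its extensions.

In a run with $a\le h$ outputs, at most $2a+1$ walks are enqueued, and each has at most $h$ arcs. The queue is therefore a set of ranks, which we store as a mask of $2^{h+1}=O(\log N)$ bits with shorter walks in higher positions. Shifts and bit length give constant time per queue operation. This is an explorer of rate $O(1)$ up to $h$.

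Lemma 3 with $\lambda=\lambda_2$ gives rate $O(\lambda_2^{1/2})$ up to $2^{\lambda_2}\ge\lambda_1$. A second application, with $\lambda=\lambda_1$, gives rate $O(\lambda_1^{1/2}\lambda_2^{1/4})$ up to $N$. Since $N\le41K$, the theorem follows. ∎

## References

[1] B. Cai. Uniform guarded bootstrapping for topology-sensitive directed shortest paths. arXiv:2611.34600, 2026.

[2] B. Cai. Beyond distance ordering: resource complexity and universal optimality of exact labeled directed shortest paths. arXiv:2609.04825, 2026.

[3] V. Grishin and A. L. Zabokritskiy. Improved bounds for directed SSSP in sparse and intermediate-density graphs. arXiv:2611.26453, 2026.

[4] R. Duan, J. Mao, X. Mao, X. Shu and L. Yin. Breaking the sorting barrier for directed single-source shortest paths. STOC 2025.

[5] R. Duan, X. Mao, X. Shu and L. Yin. A faster directed single-source shortest path algorithm. ICALP 2026, 81:1–81:23. arXiv:2602.07868.

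[6] R. Duan, K. Lyu and Y. Xie. Single-source bottleneck path algorithm faster than sorting for sparse graphs. ICALP 2018.

[7] L. Georgiadis and R. E. Tarjan. Dominator tree certification and divergent spanning trees. *ACM Transactions on Algorithms* 12(1), 2016. Preprint arXiv:1210.8303, where the trees are called independent.

[8] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan. Time bounds for selection. *Journal of Computer and System Sciences* 7, 1973.

[9] G. Navarro and R. Paredes. On sorting, heaps, and minimum spanning trees. *Algorithmica* 57, 2010.
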